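\documentclass[american,aps,prx,onecolumn,longbibliography]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,braket}
\usepackage[colorlinks=true]{hyperref}
\DeclareMathOperator{\tr}{tr}
\newcommand{\I}{\mathbb{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Pq}{\mathcal{P}^q}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newtheorem{thm}{Theorem}
\newtheorem{corol}{Corollary}
\newtheorem{observation}{Observation}

\begin{document}

\title{Sharp limits on dephasing-assisted remote predictability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An observer holding one half of a bipartite state can try to guess the outcome of a measurement on the other half. Srivastava \emph{et al.} found that the success probability, called remote predictability, can rise when the measured half is dephased. We determine when this happens and how large the effect can be. For a pure state whose measured half has dimension $d\geq3$, dephasing of any nonzero strength helps some two-outcome measurement if and only if the marginal is not diagonal in the dephasing basis. A projective measurement suffices outside an explicit family of marginals with fewer than $3d/2$ parameters. For $n$-outcome projective measurements of largest rank $r$ and dephasing of strength $q$, the largest gain over all states is exactly $q\frac{r}{r+1}\frac{n-1}{n}$. Finally, we bound the factor by which dephasing reduces the guessing error in terms of the ratio $\kappa$ of the extreme Schmidt weights, independently of the dimension. For two-outcome projective measurements the optimal factor equals $(\kappa^2+3)/(2\kappa+2)$ when $1<\kappa\leq2$, and exceeds this expression by less than one for every larger $\kappa$. The gain therefore vanishes as $(\kappa-1)^4$ near maximal entanglement, and this exponent is optimal.
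\end{abstract}

\maketitle

\section{Introduction}

Correlations allow one party to anticipate the measurement outcomes of another. This ability underlies uncertainty relations with quantum memory~\cite{Berta} and limits the private randomness that a state can provide~\cite{Meng}. For a single known measurement, the best prediction is obtained by minimum-error state discrimination~\cite{Helstrom}. When the shared state is pure and the measurement is projective, the optimal error is also a fidelity-based measure of the coherence of the measured subsystem~\cite{Coles,Spehner,Xiong}. Optimal prediction for two-qubit states has been analyzed in~\cite{Martinez}.

Srivastava, Bhattacharyya, Mandal, Pandit, and Sen~\cite{Source} named the optimal success probability \emph{remote predictability} and showed that noise can increase it. Their Theorem~3 states that, for a large set of pure entangled states, full dephasing of the measured subsystem makes some measurement easier to predict. They also showed that maximally entangled states have no such advantage for projective measurements. Their construction needs two levels with unequal populations and nonzero mutual coherence. It uses two rank-one projectors, which form a complete measurement only on a qubit. It thus leaves open which states benefit, how large the benefit can be, and how it disappears as the entanglement becomes maximal.

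We address these three questions for arbitrary finite dimension. Theorem~\ref{th:who} and Corollary~\ref{co:iff} replace the sufficient condition of~\cite{Source} by a necessary and sufficient one, valid at every dephasing strength. Theorem~\ref{th:max} gives the exact largest gain for every list of projector ranks, over both pure and mixed states. The closest earlier bounds are the pinching inequality~\cite{Hayashi,Winter} and the bound $1-1/d$ on the change of a single probability under dephasing~\cite{Schild}. These would allow the guessing error to fall by a factor $d$. We show that, for a measurement in an orthonormal basis, it can only fall by a factor two. Theorem~\ref{th:ent} bounds this factor through the Schmidt weights alone, with the optimal constant for two outcomes in a neighborhood of the maximally entangled states.

\section{Remote predictability under dephasing}

Alice and Bob share a state $\rho_{AB}$, and Alice's subsystem has dimension $d$. We refer to the vectors of its computational basis $\{\ket i\}$ as \emph{levels}. Dephasing of strength $q\in[0,1]$ is the channel
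\begin{equation}
\Pq=(1-q)\,\mathrm{id}+q\D,\qquad \D(X)=\sum_i X_{ii}\proj i .
\end{equation}
After this channel, Alice performs a measurement $\pi=\{\pi_x\}_{x=0}^{n-1}$, with $\pi_x\geq0$ and $\sum_x\pi_x=\I$. We call it \emph{projective} if every $\pi_x$ is a projector. Bob guesses her outcome with a measurement $\{M_x\}$. Since $\Pq$ is unital and self-adjoint, his least error probability is
\begin{equation}\label{eq:def}
\varepsilon_q=\min_{\{M_x\}}\sum_x\tr\big[\big(\Pq(\I-\pi_x)\otimes M_x\big)\rho_{AB}\big].
\end{equation}
The remote predictability of~\cite{Source} is $1-\varepsilon_q$, so the \emph{gain} due to dephasing is $G_q=\varepsilon_0-\varepsilon_q$. As a minimum of affine functions, $\varepsilon_q$ is concave in $q$. Hence
\begin{equation}\label{eq:conc}
G_q\leq qG_1 .
\end{equation}

For a pure state, we write $\omega$ for Alice's marginal and put $R=\sqrt\omega$. We denote the largest and smallest of the $d$ eigenvalues of $\omega$ by $\lambda_+$ and $\lambda_-$, and set $\kappa=\lambda_+/\lambda_-\in[1,\infty]$. Maximal entanglement corresponds to $\kappa=1$. The trace and Hilbert--Schmidt norms are $\|\cdot\|_1$ and $\|\cdot\|_2$.

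By the theorem of Hughston, Jozsa, and Wootters~\cite{HJW}, measurements on a system purifying $\omega$ produce exactly the \emph{decompositions} $\omega=\sum_x\omega_x$ with $\omega_x\geq0$. Thus, for a pure state, $\varepsilon_q=e(\omega,\Pq\pi)$, where
\begin{equation}\label{eq:e}
e(\omega,\pi)=\min_{\{\omega_x\}}\sum_x\tr[\omega_x(\I-\pi_x)].
\end{equation}
We use this definition for unnormalized $\omega\geq0$ as well. The function $e$ is convex in $\omega$, because decompositions can be mixed. For two outcomes, with $S=\pi_0-\pi_1$, Helstrom's formula~\cite{Helstrom} reads
\begin{equation}\label{eq:hel}
e(\omega,\pi)=\tfrac12\big(\tr\omega-\|RSR\|_1\big).
\end{equation}
For projective $\pi$, the decomposition $\omega_x=R\pi_xR$, which corresponds to the pretty good measurement~\cite{PGM}, gives
\begin{equation}\label{eq:pgm}
e(\omega,\pi)\leq\sum_{x\neq y}\|\pi_xR\pi_y\|_2^2=\frac12\sum_x\big\|[R,\pi_x]\big\|_2^2 .
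\end{equation}

Two of our proofs compare a projective measurement $\pi$ with a nearest diagonal one. For each level $i$, choose an outcome $x(i)$ that maximizes $(\pi_x)_{ii}$, and define
\begin{equation}\label{eq:round}
P_x=\sum_{i:\,x(i)=x}\proj i,\qquad b_i=1-(\pi_{x(i)})_{ii},\qquad \beta=\sum_ib_i,\qquad w_i=\max\{0,1-2b_i\}.
\end{equation}
Some $P_x$ may be zero. Given a decomposition of $\omega$, we put
\begin{equation}
s_i=(\omega_{x(i)})_{ii},\qquad \ell_i=\omega_{ii}-s_i\geq0 .
\end{equation}
Then $\sum_i\ell_i$ is the error of that decomposition for the measurement $P=\{P_x\}$.

\begin{observation}\label{ob:round}
For a pure state and a projective measurement, $\sum_x\|\pi_x-P_x\|_2^2=2\beta$, and
\begin{equation}\label{eq:low}
\varepsilon_1\geq\sum_ib_i\omega_{ii}+\min_{\{\omega_x\}}\sum_iw_i\ell_i .
\end{equation}
\end{observation}
\begin{proof}
The first sum equals $2d-2\sum_x\tr(\pi_xP_x)=2\beta$. If $x\neq x(i)$, then $(\pi_x)_{ii}\leq\min\{b_i,1-b_i\}$, so that $1-(\pi_x)_{ii}\geq b_i+w_i$. Inserting this into $\varepsilon_1=\min\sum_{i,x}(\omega_x)_{ii}[1-(\pi_x)_{ii}]$ gives~\eqref{eq:low}.
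\end{proof}

\section{Pure states that benefit from dephasing}

We call $\omega$ \emph{paired} if, after reordering the levels, it is a direct sum of $1\times1$ blocks and of $2\times2$ blocks with two equal diagonal entries. Diagonal marginals are paired. Paired marginals depend on at most $3d/2-1$ real parameters, whereas general marginals depend on $d^2-1$.

\begin{thm}\label{th:who}
Let the shared state be pure, and let $0<q\leq1$.
\begin{enumerate}
\item[(a)] If $\omega$ is not paired, then $G_q>0$ for some two-outcome projective measurement.
\item[(b)] If $\omega$ is paired, and either $d=2$ or $\kappa\leq4$, then $G_q\leq0$ for every projective measurement.
\end{enumerate}
\end{thm}
\begin{proof}
See Appendix~\ref{app:who}.
\end{proof}

The two parts give an exact criterion for projective measurements whenever $d=2$ or $\kappa\leq4$. Part (b) contains the immunity of maximally entangled states, shown in~\cite{Source}, as the case $\kappa=1$. Some restriction on $\kappa$ is needed there: for every finite $\kappa>4+\sqrt{17}$, a paired qutrit marginal admits a projective measurement with $G_1>0$ (see the end of Appendix~\ref{app:ent}).

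The two-outcome measurements used in~\cite{Source} form a slightly larger class. They are specified by two nonzero, mutually orthogonal projectors that need not sum to $\I$, and are scored by the Helstrom expression for their difference $S$. Operationally, this is the measurement $\{(\I\pm S)/2\}$, in which Alice tosses a fair coin if neither projector clicks. We call it a \emph{coin-completed} measurement. For this class the criterion has no exceptions.

\begin{corol}\label{co:iff}
Let the shared state be pure, $d\geq3$, and $0<q\leq1$. The following are equivalent: (i) $\omega$ is not diagonal; (ii) $G_q>0$ for some coin-completed measurement; (iii) $G_q>0$ for some measurement.
\end{corol}
\begin{proof}
Assume (i). If $\omega$ is not paired, Theorem~\ref{th:who}(a) gives (ii). Otherwise $\omega$ has a $2\times2$ block with diagonal entries $p$ and eigenvalues $p\pm c$, where $c>0$. Let $\ket u$ be the eigenvector of this block for $p-c$, let $k$ be a level outside it, and take $S=\proj u-\proj k$. The positive operators $R\Pq(\proj u)R$ and $R\proj kR$ have orthogonal supports. Hence $\|R\Pq(S)R\|_1=p-(1-q)c+\omega_{kk}$, and $G_q=qc/2>0$.

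Clearly (ii) implies (iii). Finally, if $\omega$ is diagonal, then $\{\Pq(\omega_x)\}$ is a decomposition of $\omega$ whenever $\{\omega_x\}$ is one. Thus $e(\omega,\pi)\leq e(\omega,\Pq\pi)$ for every $\pi$, and (iii) fails.
\end{proof}

For comparison, the construction of~\cite{Source} does not reach any of the marginals with equal populations, which form a family with $d^2-d$ parameters.

\section{Largest advantage from dephasing}

We now turn to the size of the gain, and allow the shared state to be mixed. The pinching inequality~\cite{Hayashi} states that $Q\leq d\,\D(Q)$ for $Q\geq0$. For the operators that describe a wrong guess, the dimension can be removed from this inequality.

\begin{observation}\label{ob:pinch}
If $0\leq E\leq\I$, then $\I-E\leq(1+\tr E)\,\D(\I-E)$.
\end{observation}
\begin{proof}
Put $Q=\I-E$, and let $\ket v=Q^{1/2}\ket y$ for a unit vector $\ket y$. Then $\|v\|\leq1$ and $|v_i|^2\leq Q_{ii}$. Summing over the levels with $Q_{ii}>0$, and using $Q_{ii}+E_{ii}=1$, we find
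\[
\sum_i\frac{|v_i|^2}{Q_{ii}}=\sum_i|v_i|^2+\sum_i\frac{|v_i|^2}{Q_{ii}}E_{ii}\leq1+\tr E .
\]
By the Cauchy--Schwarz inequality, $|\braket{v|\phi}|^2\leq(1+\tr E)\braket{\phi|\D(Q)|\phi}$ for every $\ket\phi$. The maximum of the left side over $\ket y$ is $\braket{\phi|Q|\phi}$.
\end{proof}

\begin{thm}\label{th:max}
For every bipartite state and every $n$-outcome measurement, with $r=\max_x\tr\pi_x$,
\begin{equation}\label{eq:max}
G_q\;\leq\; q\,\frac{r}{r+1}\,\varepsilon_0\;\leq\; q\,\frac{r}{r+1}\,\frac{n-1}{n}.
\end{equation}
Conversely, fix $n\geq2$ positive ranks that sum to $d$, and a number $\epsilon\in(0,1-1/n]$. There are a projective measurement with these ranks and a pure state for which $\varepsilon_0=\epsilon$ and the first inequality is an equality for all $q$.
\end{thm}
\begin{proof}
Observation~\ref{ob:pinch} gives $\Pq(\I-\pi_x)\geq\big(1-\frac{qr}{r+1}\big)(\I-\pi_x)$. Inserting this into~\eqref{eq:def} proves the first inequality. The second holds because a uniformly random guess has error $1-1/n$.

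For the converse, let outcome $0$ have the largest rank $r$. Take a unit vector $\ket v=\sum_{i=0}^rv_i\ket i$ with all $v_i>0$. The quantity $V=\sum_iv_i^{-2}$ takes every value in $[(r+1)^2,\infty)$, so we may choose $V=(r+1)^2/\epsilon$. Set
\[
\pi_0=\sum_{i=0}^r\proj i-\proj v,\qquad \ket\phi=\frac1{\sqrt V}\sum_{i=0}^r\frac1{v_i}\ket i .
\]
The range of $\I-\pi_0$ contains $\ket v$. Split this range into orthogonal subspaces of the remaining prescribed dimensions, oriented so that $\ket v$ has weight $1/(n-1)$ in each. Let $\pi_1,\ldots,\pi_{n-1}$ project onto them.

Consider the product state $\ket\phi_A\ket0_B$. Since $|\braket{v|\phi}|^2=\epsilon$, outcome $0$ has noiseless probability $1-\epsilon$, and each other outcome has probability $\epsilon/(n-1)\leq1-\epsilon$. Hence $\varepsilon_0=\epsilon$. Moreover,
\[
\braket{\phi|\D(\I-\pi_0)|\phi}=\frac{r+1}{V}=\frac{\epsilon}{r+1}.
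\]
By always guessing $0$, Bob therefore attains the error $\big(1-\frac{qr}{r+1}\big)\epsilon$.
\end{proof}

For a measurement in an orthonormal basis, dephasing can thus at most halve Bob's error, and the largest gain is $q(d-1)/(2d)$. For a fully dephased qubit this is $1/4$. Since $\varepsilon_q$ is continuous in the state, the supremum of the gain over pure entangled states is the same. The maximum itself is attained without any entanglement.

\section{Advantage versus entanglement}

Entanglement in fact limits the advantage. For $1<\kappa<\infty$, let $K_2(\kappa)$ be the least constant such that
\begin{equation}
\varepsilon_0\leq K_2(\kappa)\,\varepsilon_1
\end{equation}
in every dimension, for every pure state with ratio $\kappa$ and every two-outcome projective measurement. Define $K(\kappa)$ in the same way for projective measurements with any number of outcomes. Theorem~\ref{th:max} does not imply that these constants are finite, because the ranks are unrestricted.

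\begin{thm}\label{th:ent}
Let $L=\max\{1,2-2/\kappa\}$ and $\gamma=\frac{(\kappa-1)^2}{2(\kappa+1)}$. Then
\begin{equation}
1+\gamma\leq K_2(\kappa)\leq L+\gamma,\qquad 1+\gamma\leq K(\kappa)\leq L+(\sqrt\kappa-1)^2 .
\end{equation}
In particular,
\begin{equation}
K_2(\kappa)=\frac{\kappa^2+3}{2(\kappa+1)}\qquad\text{for }1<\kappa\leq2 .
\end{equation}
\end{thm}
\begin{proof}
We compare both errors with the error for the diagonal measurement $P$ of~\eqref{eq:round}. Passing from $P$ to $\pi$ adds a term linear in $\beta$ to the dephased error, while the square root of the noiseless error grows by at most a multiple of $\sqrt\beta$. The details and the matching examples are in Appendix~\ref{app:ent}.
\end{proof}

Since $L<2$, the theorem fixes $K_2$ to within an additive constant smaller than one for every $\kappa$. Thus $K_2(\kappa)=\kappa/2+O(1)$ for large $\kappa$. As $\kappa\to1$, both $K_2$ and $K$ equal $1+(\kappa-1)^2/4+O((\kappa-1)^3)$.

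\begin{corol}\label{co:quartic}
For a pure state with $\kappa\leq2$ and any projective measurement, in any dimension,
\[
G_q\leq\frac{q\,(\kappa-1)^4}{64}.
\]
The exponent $4$ cannot be increased, even for two qubits.
\end{corol}
\begin{proof}
Let $m$ be the harmonic mean of $\sqrt{\lambda_+}$ and $\sqrt{\lambda_-}$, so that $|R-m\I|\leq\frac{\sqrt\kappa-1}{\sqrt\kappa+1}R$. By~\eqref{eq:pgm},
\[
\varepsilon_0\leq\|R-m\I\|_2^2\leq\Big(\frac{\sqrt\kappa-1}{\sqrt\kappa+1}\Big)^2 .
\]
This settles the case $\kappa=1$. For $\kappa>1$, Theorem~\ref{th:ent} gives $G_1\leq(\sqrt\kappa-1)^2\varepsilon_0\leq(\kappa-1)^4/(\sqrt\kappa+1)^6$, and the bound follows from~\eqref{eq:conc}.

For a qubit marginal with Bloch vector $\vec r$ and an operator $S=\vec a\cdot\vec\sigma$, the trace and determinant of $RSR$ give $\|RSR\|_1^2=|\vec a|^2-|\vec a\times\vec r|^2$. Put $\eta=(\kappa-1)/(\kappa+1)$, and take $\vec r=\eta(1,0,1)/\sqrt2$ and $\vec a=(-\eta^2/2,0,\sqrt{1-\eta^4/4})$. Full dephasing deletes the first component of $\vec a$. Equation~\eqref{eq:hel} then yields $G_1=\eta^4/16+O(\eta^6)$.
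\end{proof}

\section{Conclusion}

We have characterized and quantified the dephasing advantage found in~\cite{Source}. For pure states with $d\geq3$, it occurs precisely when Alice's marginal has coherence between levels. Its largest value for projective measurements depends only on the dephasing strength, the number of outcomes, and the largest rank. Near maximal entanglement it is suppressed to fourth order, uniformly in the dimension.

Two questions remain open. For $d\geq3$, we have not determined which nondiagonal paired marginals with $\kappa>4$ benefit under a projective measurement, although all of them benefit under a coin-completed one. We also do not know the exact value of $K_2(\kappa)$ for $\kappa>2$, or of $K(\kappa)$, beyond the bounds of Theorem~\ref{th:ent}.

\section*{Appendix}

\subsection{Proof of Theorem~\ref{th:who}}\label{app:who}

\emph{Part (a).} We assume that no two-outcome projective measurement has $G_q>0$, and show that $\omega$ is paired. The marginal may be singular. On Hermitian matrices, define the convex and Lipschitz function
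\begin{equation}\label{eq:supp}
f(X)=\|RXR\|_1=\max_{-\I\leq N\leq\I}\tr(RNR\,X).
\end{equation}
Fix a diagonal matrix $S\neq\pm\I$ with entries $\pm1$. For Hermitian $H$, put $S_t=e^{\mathrm itH}Se^{-\mathrm itH}$ and $X=\mathrm i[H,S]$. The matrix $X$ has zero diagonal, so
\[
S_t=S+tX+O(t^2),\qquad \Pq(S_t)=S+(1-q)tX+O(t^2).
\]
By~\eqref{eq:hel}, the gain of the projective measurement $\{(\I\pm S_t)/2\}$ as $t\downarrow0$ is
\[
G_q=-\tfrac12\,q\,t\,f'(S;X)+o(t),
\]
where $f'$ is the one-sided directional derivative. Our assumption forces $f'(S;X)\geq0$ on the real linear space $\mathcal T=\{\mathrm i[H,S]:H=H^\dagger\}$. By convexity, $S$ minimizes $f$ on $S+\mathcal T$. Hence $f$ has a subgradient $\Gamma$ at $S$ that is orthogonal to $\mathcal T$, which means that $[\Gamma,S]=0$.

The subgradients of the support function~\eqref{eq:supp} are its maximizers. Thus $\Gamma=RNR$, where $N$ acts as $+1$ on the positive eigenspace of $RSR$ and as $-1$ on its negative eigenspace. With $A=|RSR|$, this gives $N\,RSR=A$.

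The Hermitian matrix $A'=\Gamma S=S\Gamma$ now satisfies $A'R=RA$ and, by taking adjoints, $RA'=AR$. Therefore $\omega A=RA'R=A\omega$. It follows that $A$ commutes with $R$, and so $A'R=AR$. Both $A$ and $A'=S\Gamma$ vanish on $\ker R$. Hence $A=A'$, and $A$ commutes with $S$.

Put $R'=SRS\geq0$. Then
\[
(R'R)^\dagger(R'R)=A^2=SA^2S=(R'R)(R'R)^\dagger ,
\]
so $R'R$ is normal. As a product of two positive semidefinite matrices it has real spectrum, and is therefore Hermitian. Thus $R$ and $R'$ commute, and $[\omega,S\omega S]=0$.

For levels $i,j$ with $S_{ii}=1$ and $S_{jj}=-1$, the $(i,j)$ entry of this equation gives
\[
\omega_{ij}(\omega_{ii}-\omega_{jj})+\sum_{k\neq i,j}S_{kk}\,\omega_{ik}\omega_{kj}=0 .
\]
This holds for all $i\neq j$ and all choices of the remaining signs $S_{kk}$, so every term vanishes separately. The equations $\omega_{ik}\omega_{kj}=0$ say that each level has coherence with at most one other level. The equations $\omega_{ij}(\omega_{ii}-\omega_{jj})=0$ say that two such levels have equal populations. Hence $\omega$ is paired.

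\medskip
\emph{Part (b).} By~\eqref{eq:conc}, it suffices to treat $q=1$. If $\omega$ is diagonal, then $\D$ maps decompositions of $\omega$ to decompositions of $\omega$, and $G_1\leq0$.

Let $d=2$, and let $\omega$ be paired but not diagonal, so that $\omega_{00}=\omega_{11}$. For a nontrivial projective measurement, $\det S=-1$ and $\D(S)=z\sigma_z$ with $|z|\leq1$. Since $R\sigma_zR$ is traceless,
\[
\|R\D(S)R\|_1=2|z|\sqrt{\det\omega}\leq2\sqrt{|\det(RSR)|}\leq\|RSR\|_1 .
\]
Hence $G_1\leq0$.

Now let $d$ be arbitrary and $\kappa\leq4$. After conjugation by a diagonal unitary, each $2\times2$ block of $\omega$ has the form $p\I+c\sigma_x$ with $c$ real. The corresponding block of $R$ is $\mu\I+\nu\sigma_x$. To this block we assign the number
\[
h=2\nu^2=p-\sqrt{p^2-c^2}.
\]
Given a projective measurement $\pi$, we use the notation of~\eqref{eq:round}. We call a block $\{i,j\}$ \emph{split} if $x(i)\neq x(j)$.

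We first bound $\varepsilon_0$ from above. Write $\pi_x=P_x+\delta_x$ in~\eqref{eq:pgm}:
\begin{equation}\label{eq:expand}
\varepsilon_0\leq\frac12\sum_x\big\|[R,P_x]\big\|_2^2+\sum_x\tr\big([R,[R,P_x]]\,\delta_x\big)+\frac12\sum_x\big\|[R,\delta_x]\big\|_2^2 .
\end{equation}
Only split blocks contribute to the first two sums, and each contributes $h$ to the first. On a split block,
\[
[R,[R,P_{x(i)}]]=-[R,[R,P_{x(j)}]]=h\big(\proj i-\proj j\big).
\]
Its contribution to the second sum is therefore
\[
-h\big[b_i+b_j+(\pi_{x(i)})_{jj}+(\pi_{x(j)})_{ii}\big]\leq-h(b_i+b_j).
\]
In an eigenbasis of $R$ one sees that $\|[R,\delta_x]\|_2\leq(\sqrt{\lambda_+}-\sqrt{\lambda_-})\|\delta_x\|_2$. By Observation~\ref{ob:round}, the last term of~\eqref{eq:expand} is thus at most $(\sqrt\kappa-1)^2\lambda_-\beta\leq\lambda_-\beta$. Altogether,
\begin{equation}\label{eq:b1}
\varepsilon_0\leq\sum_{\rm split}h\,(1-b_i-b_j)+\lambda_-\beta .
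\end{equation}

We next bound $\varepsilon_1$ from below. Compress any decomposition of $\omega$ to a split block, and merge all outcomes other than $x(i)$ into $x(j)$. This does not increase $\ell_i+\ell_j$, so~\eqref{eq:hel} gives $\ell_i+\ell_j\geq h$. Also, $\min\{w_i,w_j\}\geq1-2b_i-2b_j$. Hence~\eqref{eq:low} implies
\begin{equation}\label{eq:b2}
\varepsilon_1\geq\sum_ib_i\omega_{ii}+\sum_{\rm split}h\,(1-2b_i-2b_j).
\end{equation}

Subtracting~\eqref{eq:b1} from~\eqref{eq:b2}, we obtain $\varepsilon_1-\varepsilon_0\geq\sum_ib_i(g_i-\lambda_-)$. Here $g_i=p-h=\sqrt{(p+c)(p-c)}$ for a level in a split block, and $g_i=\omega_{ii}$ for every other level. In both cases $g_i\geq\lambda_-$, so $G_1\leq0$. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{th:ent}}\label{app:ent}

Let $\pi$ be projective, and let $P$, $b_i$, $w_i$, and $\beta$ be as in~\eqref{eq:round}.

\medskip
\emph{Step 1: a property of optimal decompositions.} Let $\xi$ be any positive definite matrix, and let $\{\xi_x\}$ attain $e(\xi,P)$. We claim that
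\begin{equation}\label{eq:floor}
\braket{u|\xi_x|u}\geq\frac1{\braket{u|\xi^{-1}|u}}
\end{equation}
for every unit vector $\ket u$ in the range of $P_x$.

The semidefinite program $\max\sum_x\tr(\xi_xP_x)$ has the dual $\min\{\tr(\xi Z):Z\geq P_x\text{ for all }x\}$, and both are strictly feasible. An optimal $Z$ therefore satisfies $(Z-P_x)\xi_x=0$ for every $x$. These are the usual optimality conditions of state discrimination~\cite{YKL}. They imply $Z\xi Z=\sum_xP_x\xi_xP_x$. The Cauchy--Schwarz inequality now gives
\[
1\leq\braket{u|Z|u}^2\leq\braket{u|Z\xi Z|u}\braket{u|\xi^{-1}|u}=\braket{u|\xi_x|u}\braket{u|\xi^{-1}|u},
\]
which is~\eqref{eq:floor}.

\medskip
\emph{Step 2: the dephased error.} We show that
\begin{equation}\label{eq:step2}
\varepsilon_1\geq\frac{e(\omega,P)}{L}+\lambda_-\beta .
\end{equation}

Suppose first that all $w_i>0$, and let $T=\sum_i\sqrt{w_i}\proj i$. The map $\omega_x\mapsto T\omega_xT$ is a bijection between the decompositions of $\omega$ and those of $\xi=T\omega T$. The error of the image for $P$ is $\sum_iw_i\ell_i$. By~\eqref{eq:floor} with $\ket u=\ket i$, a minimizer in~\eqref{eq:low} satisfies
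\begin{equation}\label{eq:si}
s_i\geq\frac1{(\omega^{-1})_{ii}}\geq\lambda_-\qquad\text{for all }i.
\end{equation}
If some $w_i$ vanish, add $\delta>0$ to all of them and let $\delta\to0$. The set of decompositions is compact, so we again obtain a minimizer that satisfies~\eqref{eq:si}. We fix such a minimizer.

The spectrum of $\omega$ lies in $[\lambda_-,\lambda_+]$, so $\omega+\lambda_+\lambda_-\omega^{-1}\leq(\lambda_++\lambda_-)\I$. Together with~\eqref{eq:si}, this yields
\[
\ell_i\leq\lambda_++\lambda_--\frac{\lambda_+\lambda_-}{s_i}-s_i=\frac{(\lambda_+-s_i)(s_i-\lambda_-)}{s_i}\leq(\kappa-1)(s_i-\lambda_-).
\]
The contribution of level $i$ to~\eqref{eq:low} is therefore
\[
b_is_i+\max\{b_i,1-b_i\}\,\ell_i\;\geq\;\lambda_-b_i+\Big(\max\{b_i,1-b_i\}+\frac{b_i}{\kappa-1}\Big)\ell_i .
\]
For $\kappa\leq2$, the expression in parentheses is at least $1$. For $\kappa\geq2$, it is smallest at $b_i=1/2$, where it equals $\kappa/(2\kappa-2)$. In both cases it is at least $1/L$. Summing over $i$ and using $\sum_i\ell_i\geq e(\omega,P)$ proves~\eqref{eq:step2}.

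\medskip
\emph{Step 3: a triangle inequality.} Now let $\{\omega_x\}$ attain $e(\omega,P)$, and put $\tau=\sum_xP_x\omega_xP_x$. This matrix commutes with every $P_x$. By~\eqref{eq:floor} and $\omega_x\leq\omega$, its spectrum lies in $[\lambda_-,\lambda_+]$. We claim that
\begin{equation}\label{eq:tri}
\sqrt{\varepsilon_0}\leq\sqrt{e(\omega,P)}+\sqrt{e(\tau,\pi)} .
\end{equation}
This is a form of the triangle inequality for the Bures distance, and we prove it directly.

Define the $d\times nd$ matrices
\[
\Phi=\big(\sqrt{\omega_0},\ldots,\sqrt{\omega_{n-1}}\big),\qquad \Psi=\big(P_0\sqrt{\omega_0},\ldots,P_{n-1}\sqrt{\omega_{n-1}}\big).
\]
They satisfy $\Phi\Phi^\dagger=\omega$, $\Psi\Psi^\dagger=\tau$, and $\|\Phi-\Psi\|_2^2=e(\omega,P)$. Since $\Psi$ represents a purification of $\tau$, there is a measurement $\{M_x\}$ on $\mathbb C^{nd}$ such that $\{\Psi M_x\Psi^\dagger\}$ attains $e(\tau,\pi)$. The seminorm
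\[
\|X\|_*=\Big(\sum_x\big\|(\I-\pi_x)XM_x^{1/2}\big\|_2^2\Big)^{1/2}
\]
is at most $\|X\|_2$, and $\|\Psi\|_*^2=e(\tau,\pi)$. As $\{\Phi M_x\Phi^\dagger\}$ is a decomposition of $\omega$, we have $\sqrt{\varepsilon_0}\leq\|\Phi\|_*\leq\|\Phi-\Psi\|_2+\|\Psi\|_*$. This is~\eqref{eq:tri}.

\medskip
\emph{Step 4: the error for $\tau$.} Since $[\sqrt\tau,\pi_x]=[\sqrt\tau,\pi_x-P_x]$, equation~\eqref{eq:pgm} and Observation~\ref{ob:round} give, for any number of outcomes,
\begin{equation}\label{eq:many}
e(\tau,\pi)\leq\big(\sqrt{\lambda_+}-\sqrt{\lambda_-}\big)^2\beta=(\sqrt\kappa-1)^2\lambda_-\beta .
\end{equation}
For two outcomes we prove the stronger bound
\begin{equation}\label{eq:two}
e(\tau,\pi)\leq\gamma\lambda_-\beta .
\end{equation}

The matrix $\tau$ is a convex combination of matrices $\lambda_-\I+(\lambda_+-\lambda_-)\Pi$, where $\Pi$ runs over spectral projectors of $\tau$, including $0$ and $\I$. These projectors commute with $P_0$ and $P_1$. Since $e$ is convex in its first argument, we may assume that $\tau$ is one such matrix.

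By Jordan's lemma on two projectors~\cite{Halmos}, $\mathbb C^d$ is an orthogonal sum of lines and planes that are invariant under $\Pi$ and $\pi_0$, with both projectors having rank one on each plane. Formula~\eqref{eq:hel} is additive over these subspaces, and the lines contribute zero. On a plane, $S=\pi_0-\pi_1$ has diagonal entries $z$ and $-z$ in the eigenbasis of $\Pi$, for some $z\in[-1,1]$. There $\sqrt\tau S\sqrt\tau$ has trace $(\lambda_+-\lambda_-)z$ and determinant $-\lambda_+\lambda_-$. The plane thus contributes
\begin{equation}\label{eq:F}
F(z)=\frac12\Big(\lambda_++\lambda_--\sqrt{(\lambda_+-\lambda_-)^2z^2+4\lambda_+\lambda_-}\Big).
\end{equation}
The function $F$ is even and concave, with $F(1)=0$ and $F'(1)=-\gamma\lambda_-$. Hence $F(z)\leq\gamma\lambda_-(1-|z|)$.

It remains to relate the numbers $z$ to $\beta$. Put $S_0=P_0-P_1$. Since $S_0$ commutes with $\Pi$ and has operator norm one,
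\[
d-2\beta=\tr(S_0S)\leq\big\|\Pi S\Pi+(\I-\Pi)S(\I-\Pi)\big\|_1=d-2\sum_{\rm planes}(1-|z|).
\]
Thus $\sum_{\rm planes}(1-|z|)\leq\beta$, which proves~\eqref{eq:two}.

\medskip
\emph{Step 5: the upper bounds.} For two outcomes, equations~\eqref{eq:tri}, \eqref{eq:two}, and~\eqref{eq:step2} and the Cauchy--Schwarz inequality give
\[
\varepsilon_0\leq\Big(\sqrt{e(\omega,P)}+\sqrt{\gamma\lambda_-\beta}\Big)^2\leq(L+\gamma)\Big(\frac{e(\omega,P)}L+\lambda_-\beta\Big)\leq(L+\gamma)\,\varepsilon_1 .
\]
Using~\eqref{eq:many} in place of~\eqref{eq:two} gives the upper bound on $K(\kappa)$.

\medskip
\emph{Step 6: the lower bound.} Take $d=k+1$ and $\ket\chi=k^{-1/2}\sum_{i=1}^k\ket i$. For small angles $\theta,\alpha\geq0$, put
\[
\ket\phi=\cos\theta\ket\chi+\sin\theta\ket0,\qquad \ket u=\cos\alpha\ket0+\sin\alpha\ket\chi .
\]
Let the shared state be a purification of
\[
\omega=\lambda_-\big[\I+(\kappa-1)\proj\phi\big],\qquad \lambda_-=\frac1{\kappa+k},
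\]
and let $\pi_1=\proj u$ and $\pi_0=\I-\pi_1$. The nearest diagonal measurement is $P_1=\proj0$, $P_0=\I-P_1$.

For both $\pi$ and $P$, only the plane spanned by $\ket0$ and $\ket\chi$ contributes to~\eqref{eq:hel}. By~\eqref{eq:F}, up to terms of fourth order in the angles,
\[
\varepsilon_0=F\big(\cos2(\theta+\alpha)\big)\simeq2\gamma\lambda_-(\theta+\alpha)^2,\qquad e(\omega,P)=F(\cos2\theta)\simeq2\gamma\lambda_-\theta^2 .
\]
For both outcomes, $\I-\D(\pi_x)\leq\I-P_x+B$, where $B=\sin^2\!\alpha\,(P_1+P_0/k)$. Hence, to the same order,
\begin{equation}\label{eq:ex}
\varepsilon_1\leq e(\omega,P)+\tr(\omega B)\simeq\lambda_-\Big[2\gamma\theta^2+\Big(2+\frac{\kappa-1}k\Big)\alpha^2\Big].
\end{equation}
Set $\alpha=\gamma\theta$ and let $\theta\to0$ at fixed $k$. This gives
\[
K(\kappa)\geq K_2(\kappa)\geq\frac{(1+\gamma)^2}{1+\gamma+\gamma(\kappa-1)/(2k)} .
\]
The right side tends to $1+\gamma$ as $k\to\infty$. \hfill$\blacksquare$

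\medskip
The same family contains the example mentioned after Theorem~\ref{th:who}. For $k=2$ and $\theta=0$, the marginal is paired, and~\eqref{eq:ex} gives
\[
G_1\geq\lambda_-\Big(2\gamma-\frac{\kappa+3}2\Big)\alpha^2+O(\alpha^4)=\lambda_-\frac{\kappa^2-8\kappa-1}{2(\kappa+1)}\,\alpha^2+O(\alpha^4).
\]
For $\kappa>4+\sqrt{17}$, this is positive at small $\alpha>0$.

\end{document}
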